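\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dn}{\,d\nu}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cT}{\mathcal{T}}

\begin{document}

\title[A priori estimates without non-degeneracy]{A priori estimates for the scalar
curvature equation on $S^3$ without non-degeneracy assumptions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{prescribed scalar curvature, a priori estimates, o-minimal structures}
\subjclass[2020]{35J60, 35B45, 53C21}

\begin{abstract}
We consider the scalar curvature equation on $S^3$ along the line joining the
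curvature function to a constant. For every nonconstant real analytic function,
a priori estimates fail at no more than finitely many values of the parameter.
For smooth functions the same holds under a finite type condition, and no weaker
condition on the Taylor series suffices. We also construct a smooth positive Morse
function for which the set of solutions is not compact.
\end{abstract}

\maketitle

\section{Introduction}
Let $g_0$ be the round metric of $S^3\subset\R^4$. The metric $\varphi^4g_0$ has
scalar curvature $6(1+k)$ exactly when $\varphi$ solves, for $t=1$,
\begin{align}\label{eq}
-8\Delta_{S^3}\varphi+6\varphi=6(1+tk)\varphi^5,\quad \varphi>0\ \text{ in } S^3 .
\end{align}
By the Kazdan--Warner identities \cite{KW,BE} there may be no solution. The
continuity method looks for one by following the solutions from small $t$ to $t=1$,
and so it depends on a priori estimates. At $t=0$ the conformal group makes such
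estimates impossible. We ask at which other parameters they can fail.

Let $J(k):=\{t\in\R : 1+tk>0 \text{ on } S^3\}$. For $\theta\in S^3$ let
$T_\theta(k)$ be the set of $t\in J(k)$ for which there are solutions $\varphi_i$ of
\eqref{eq}, with parameters $0\ne t_i\to t$, such that $\max\varphi_i\to\infty$ and
the maximum points converge to $\theta$. The elements of
$T(k):=\bigcup_\theta T_\theta(k)$ are the \emph{exceptional values} of $k$.

The known results depend on the set
\[
\mathcal A:=\{\theta\in S^3 : \nabla k(\theta)=0 \text{ and } \Delta_{S^3}k(\theta)=0\}.
\]
The usual non-degeneracy assumption is $\mathcal A=\emptyset$. Under it, Chang, Gursky
and Yang \cite{CGY} show that there is no exceptional value in $(0,1]$; see also
\cite{BC,SZ}. Critical points satisfying flatness conditions are treated by Li
\cite{Li} and by Chen and Lin \cite{CL}. The result closest to ours is due to Schneider
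\cite{S1}. He assumes that $1+k\in C^5$ is positive and that the Hessian of $k$ is
invertible at every point of $\mathcal A$. He attaches numbers $a_0,a_1,a_2$ to each such
point (see Remark~\ref{r:S}) and proves that the exceptional values in $[0,1]$ are among
the finitely many quotients $-a_1/a_2$ belonging to points with $a_0=0\neq a_2$.
Those quotients that lie in $(0,1]$ are indeed exceptional. The Leray--Schauder degree
in this setting is computed in \cite{S2,S3}. His method uses the Hessian to solve for
the concentration point.

We remove the assumption on the Hessian. Call $k$ of \emph{finite type} at $\theta$ if
there are $c>0$ and $m\in\mathbb N$ such that
\begin{align}\label{ft}\tag{ft}
|\nabla k(x)|+|\Delta_{S^3}k(x)|\ge c\,\operatorname{dist}(x,\theta)^m
\quad\text{for $x$ near $\theta$.}
\end{align}
For smooth $k$ this depends only on the Taylor series at $\theta$. It holds with $m=1$
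if $\theta\notin\mathcal A$ or if the Hessian at $\theta$ is invertible.

\begin{theorem}\label{t:main}
Suppose $k$ is nonconstant and satisfies one of the following conditions.
\begin{itemize}
\item[(a)] $k$ is real analytic or, more generally, of class $C^2$ with subanalytic graph.
\item[(b)] $k\in C^\infty(S^3)$ is of finite type at every point.
\end{itemize}
Then $T(k)$ is finite. For every compact $I\subset J(k)\setminus T(k)$ and $0<\alpha<1$
there is $C>0$ such that all solutions of \eqref{eq} with $t\in I\setminus\{0\}$ satisfy
\[
C^{-1}\le\varphi\le C\quad\text{and}\quad\|\varphi\|_{C^{2,\alpha}(S^3)}\le C .
\]
Moreover, if $k\in C^\infty(S^3)$ is of finite type at a point $\theta$, then
$T_\theta(k)$ is finite.
\end{theorem}

In case (a) nothing is assumed about the critical points. For example, if $k$ is the
product of three coordinate functions of $\R^4$, then $\mathcal A$ consists of three
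great circles and the Hessian vanishes where they meet. The theorem also shows that for
any nonconstant real analytic $K$ the conformal metrics of scalar curvature $K+c$ form a
compact set for all but finitely many $c>-\min K$. The corresponding statement on $S^N$,
$N\ge5$, is false by the examples of Wei and Yan \cite{WY}.

For smooth functions some hypothesis is needed, and \eqref{ft} is the weakest possible
condition on the Taylor series.

\begin{theorem}\label{t:sharp}
Suppose $k\in C^\infty(S^3)$ is not of finite type at $\theta$. Then every
$C^\infty$-neighbourhood of $k$ contains a function $\tilde k$, with the same Taylor
series at $\theta$, such that for every $t\in J(\tilde k)\setminus\{0\}$ equation
\eqref{eq} for $\tilde k$ has a sequence of solutions blowing up at $\theta$.
In particular $T_\theta(\tilde k)=J(\tilde k)$.
\end{theorem}

The parameter is allowed to vary along the blow-up curves of \cite{S1}. One might
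therefore hope that, at least for Morse functions, the solutions for each fixed $t\ne0$
are bounded. This is false.

\begin{theorem}\label{t:morse}
There is a positive Morse function $1+k\in C^\infty(S^3)$ for which \eqref{eq} with
$t=1$ has an unbounded sequence of solutions.
\end{theorem}

Blow-up sequences for a fixed curvature function were constructed in higher dimensions
in \cite{WY} and by Leung \cite{Le}, whose functions are of class $C^{N-1,\beta}$ on
$S^N$, $N\ge6$. Like Leung, we superpose perturbations on shrinking scales. We do not
know whether the behaviour in Theorem~\ref{t:morse} can occur for a nonconstant real
analytic function, and we do not obtain a closed formula for $T(k)$ in general.

The proof of Theorem~\ref{t:main} uses two functions of the centre $y$ and the scale
$\mu$ of a bubble, defined in Section~\ref{s:prelim}. The first, $U$, is linear in $k$
and is familiar from perturbation theory \cite{CGY,AGP}. The second, $Q$, is a
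nonnegative quadratic form in $k$. In Section~\ref{s:blow} we show that blow-up
produces almost critical points of $U+\sigma Q$, where $\sigma$ is determined by $t$.
The main point is that the error is small compared with $Q$ itself, however degenerate
$k$ may be. Section~\ref{s:exp} contains expansions of $U$ and $Q$. In
Section~\ref{s:sard} we prove a lemma of Sard type, which leaves only finitely many
possibilities for $\sigma$. It is modelled on the finiteness theorems for asymptotic
critical values of Kurdyka, Orro and Simon \cite{KOS} and D'Acunto \cite{DA}. The three
theorems are proved in Sections~\ref{s:apriori}--\ref{s:morse}.

\section{Preliminaries}\label{s:prelim}
We use stereographic coordinates to write $S^3=\R^3\cup\{\infty\}$. From now on $\nabla$
and $\Delta$ are Euclidean; this does not affect \eqref{ft}. The coordinate functions
of $\R^4$ and the normalized volume are
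\[
\omega=(\omega_1,\dots,\omega_4)=\frac{(2x,|x|^2-1)}{1+|x|^2},\qquad
d\nu=\frac{4}{\pi^2}\frac{dx}{(1+|x|^2)^3}.
\]
The norms $\|\cdot\|_p$ and the spaces $H^s$ refer to $(S^3,\nu)$. With
$L:=1-\frac43\Delta_{S^3}$ equation \eqref{eq} reads $L\varphi=(1+tk)\varphi^5$.
On the space $E_l$ of spherical harmonics of degree $l$ the operator $L-5$ is
multiplication by $\frac43(l-1)(l+3)$. Let $\Pi$ be the orthogonal projection onto
$E_1$, and let $G$ be equal to $(L-5)^{-1}$ on $E_l$ for $l\ge2$ and to $0$ on
$E_0\oplus E_1$. We need the following form of the finite dimensional reduction.

\begin{lemma}\label{l:red}
For small $f\in L^2$ there is a unique small $w=w(f)\in H^2\cap E_1^\perp$ with
$(1-\Pi)\big(L(1+w)-(1+f)(1+w)^5\big)=0$. The maps $w$ and
\[
\vec\alpha(f):=\int(1+f)(1+w)^5\,\omega\dn\in\R^4
\]
are smooth, and $v=1+w$ is a positive solution of $Lv=(1+f)v^5$ if and only if
$\vec\alpha(f)=0$. Moreover,
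\begin{align}\label{red1}
\|w\|_{H^1}\le C\|f\|_{H^{-1}},\qquad
\Big|\vec\alpha(f)-\int f\omega\dn\Big|\le C\|f\|_{H^{-1}}^2,
\end{align}
and if $\int f\dn=0$, then $\|w-Gf\|_2\le C\|f\|_{H^{-1}}^2$.
\end{lemma}
\begin{proof}
The space $H^2\subset C^0$ is an algebra and $L-5$ is invertible on $E_1^\perp$, so the
implicit function theorem gives everything except the estimates. Put $p=(1+w)^5-1$ and
$N=fp+(p-5w)$. Then
\[
(L-5)w=(1-\Pi)(f+N),\qquad \vec\alpha(f)=\int(f+N)\omega\dn .
\]
We have $\|N\|_{H^{-1}}\le C\|N\|_{6/5}\le C(\|f\|_2+\|w\|_\infty)\|w\|_{H^1}$, which
gives the bound on $\|w\|_{H^1}$. For $\zeta\in H^2$ Sobolev's inequality gives
$\|\zeta p\|_{H^1}\le C\|\zeta\|_{H^2}\|w\|_{H^1}$. Hence
\[
\|N\|_{H^{-2}}\le C\|f\|_{H^{-1}}\|w\|_{H^1}+C\|w\|_2^2\le C\|f\|^2_{H^{-1}},
\]
and the other two estimates follow.
\end{proof}

Let $k\in C^2(S^3)$ and $\Omega:=B_2(0)\times(0,\frac12)$. For $\xi=(y,\mu)\in\Omega$ put
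\begin{gather*}
k_\xi(x):=k(y+\mu x),\qquad
\varphi_\xi(x):=\Big(\frac{\mu(1+|x|^2)}{1+|y+\mu x|^2}\Big)^{1/2}\varphi(y+\mu x),\\
U(\xi):=\int k_\xi\dn,\qquad Q(\xi):=\int k_\xi\,Gk_\xi\dn,\qquad
D:=(\nabla_y,\mu\partial_\mu).
\end{gather*}
The functions $U$ and $Q$ are of class $C^1$. By conformal invariance, $\varphi$ solves
\eqref{eq} if and only if $v=(1+tU(\xi))^{1/4}\varphi_\xi$ solves
\begin{align}\label{norm}
Lv=(1+f)v^5,\quad\text{where } f=\tau(k_\xi-U(\xi)),\quad \tau=\frac{t}{1+tU(\xi)} .
\end{align}

\begin{lemma}\label{l:basic}
For $\xi\in\Omega$ we have
\begin{gather}
\mu\nabla_\xi U=3\int k_\xi\,\omega\dn,\label{b1}\\
\|k_\xi-k(y)\|_2+\|Dk_\xi-(\nabla k(y),0)\|_2\le C\mu,\label{b2}\\
c\mu^{5/2}\le\|k_\xi-U\|_{H^{-1}}\le C(\mu|\nabla k(y)|+\mu^2),\label{b3}
\end{gather}
where $C$ depends only on $\|k\|_{C^2}$, and $c=c(k)>0$ if $k$ is nonconstant.
\end{lemma}
\begin{proof}
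For \eqref{b1} differentiate
$U=\frac4{\pi^2}\int k(x)\mu^3(\mu^2+|x-y|^2)^{-3}dx$. The upper bounds follow from
Taylor's formula, since $|x|\in L^2(\nu)$ and $|x|^2\in L^{6/5}(\nu)\subset H^{-1}$. For
the lower bound choose $\chi\in C_c^\infty(\R^3)$ with $\int\chi\,dx=0$ and
$\int k\chi\,dx=1$, and put $\zeta(x)=(1+|x|^2)^3\chi(y+\mu x)$. Then
$\int(k_\xi-U)\zeta\dn=4\pi^{-2}\mu^{-3}$, while
\[
\|\zeta\|_{H^1}\le C\big\|\nabla\big((1+|x|^2)^{-1/2}\zeta\big)\big\|_{L^2(\R^3)}
\le C\mu^{-11/2}.\qedhere
\]
\end{proof}

\section{Blow up analysis}\label{s:blow}
On $S^3$ a blow-up sequence consists of a single bubble. This is a theorem of Schoen
and Zhang \cite{SZ} and Li \cite{Li}. We quote it in the form of
\cite[Corollary 3.2]{S1}, transferred to the sphere.

\begin{theorem}\label{t:cite}
Let $k\in C^2(S^3)$, and let $\varphi_i$ solve \eqref{eq} for $t_i\to t\in J(k)$, with
$\max\varphi_i\to\infty$. After passing to a subsequence, the maximum points converge to
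some $\theta$. In any stereographic coordinates with $|\theta|\le1$ there are
$\xi_i=(y_i,\mu_i)\to(\theta,0)$ such that $(\varphi_i)_{\xi_i}\perp E_1$ and
$(1+t_ik(y_i))^{1/4}(\varphi_i)_{\xi_i}\to1$ in $H^1$.
\end{theorem}

\begin{proposition}\label{p:key}
In Theorem~\ref{t:cite} suppose that $k$ is nonconstant and $t_i\neq0$, and put
$\sigma_i=3t_i/(1+t_iU(\xi_i))$. Then for large $i$ we have, at $\xi=\xi_i$,
\begin{gather}
|DU+\sigma_i DQ|\le C\mu\,Q,\label{key1}\\
c\mu^5\le Q\le C\mu^4,\qquad \mu|\nabla_\xi U|\le CQ,\label{key2}
\end{gather}
with positive constants independent of $i$.
\end{proposition}
\begin{proof}
We drop the index and use \eqref{norm}. By \eqref{b2}, $f\to0$ in $L^2$ and $v\to1$ in
$H^1$. As $f$ is bounded, the potentials $(1+f)v^4$ converge in $L^{3/2}$. By the
Brezis--Kato estimate \cite{BK}, $v$ is bounded in every $L^q$, $q<\infty$. The equation
then shows that $v\to1$ in $H^2$. Thus $v=1+w(f)$ and $\vec\alpha(f)=0$.

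Let $\eta=\|k_\xi-U\|_{H^{-1}}$, which tends to $0$. Since $\tau\ne0$ is bounded,
\eqref{red1} gives $|\int k_\xi\omega\dn|\le C\eta^2$. But $\eta^2$ is comparable to
$Q+|\int k_\xi\omega\dn|^2$. Hence $\eta^2$ is comparable to $Q$, and
$\mu|\nabla_\xi U|\le CQ$ by \eqref{b1}.

The components of $Dk_\xi$ are the derivatives of $k_\xi$ along the conformal vector
fields $\mu^{-1}\partial_j$ and $x\cdot\nabla$. As $\tau\neq0$, the Kazdan--Warner
identities \cite{KW,BE} for \eqref{norm} state that
\begin{align}\label{kw}
\int (Dk_\xi)\,v^6\dn=0 .
\end{align}
Together with \eqref{b2} this gives $|\nabla k(y)|\le C\mu$, and then
$\|Dk_\xi\|_2\le C\mu$. Now \eqref{key2} follows from \eqref{b3}. By Lemma~\ref{l:red},
\[
v^6=1+6\tau Gk_\xi+e,\qquad \|e\|_2\le C(\|w-Gf\|_2+\|w\|_4^2)\le CQ .
\]
Since $DU=\int Dk_\xi\dn$ and $DQ=2\int (Dk_\xi)Gk_\xi\dn$, identity \eqref{kw} becomes
$DU+3\tau DQ=-\int e\,Dk_\xi\dn$. This proves \eqref{key1}.
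\end{proof}

\section{Expansion of $U$ and $Q$}\label{s:exp}
Write the mean of $k$ over $\partial B_r(y)$ as $k(y)+\frac16\Delta k(y)r^2+m_y(r)$ and put
\[
A(y):=\frac{48}{\pi}\int_0^\infty m_y(r)\,r^{-4}\,dr .
\]

\begin{lemma}\label{l:U}
If $k\in C^5(S^3)$, then $A$ is Lipschitz and
\begin{align*}
\nabla_yU&=\nabla k(y)+\tfrac12\mu^2\nabla\Delta k(y)+O(\mu^3),\\
\mu\partial_\mu U&=\mu^2\Delta k(y)+\mu^3A(y)-\tfrac12\mu^4\Delta^2k(y)+O(\mu^{9/2}).
\end{align*}
All constants depend only on $\|k\|_{C^5}$.
\end{lemma}
\begin{proof}
We have $|m_y|+|\nabla_ym_y|\le C\min(r^4,r^2)$ and, as $\int|x|^2\dn=3$,
\[
U=k(y)+\tfrac12\mu^2\Delta k(y)+\frac{16}\pi\int_0^\infty
m_y(r)\frac{\mu^3r^2}{(\mu^2+r^2)^3}\,dr .
\]
This gives the first two claims. Applying $\mu\partial_\mu$ to the last term we obtain
\[
\mu^3A(y)+\frac{48}\pi\int_0^\infty m_y(\mu s)
\Big(\frac{s^2(s^2-1)}{(1+s^2)^4}-\frac1{s^4}\Big)ds .
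\]
Now insert $m_y(r)=\frac1{120}\Delta^2k(y)r^4+O(r^{9/2})$ and use \eqref{A3}.
\end{proof}

For $Q$ we need only the form of the expansion, not its coefficients.

\begin{lemma}\label{l:log}
For $\phi,\psi\in C^\infty(S^3)$ the functions
\[
\int\phi(\mu x)\dn\quad\text{and}\quad
B_\mu(\phi,\psi):=\int\phi(\mu\,\cdot)\,G\big(\psi(\mu\,\cdot)\big)\dn
\]
are polynomials in $\mu$ and $\log\mu$, up to errors $O(\mu^{11/2})$ as $\mu\to0$.
\end{lemma}
\begin{proof}
Consider first $\int\phi(\mu x)W(x)\dn$, where $W=1$ or $W=GP$ for a polynomial $P$ of
degree at most two. By \eqref{A1} and polar coordinates this is a sum of integrals
$\int_0^\infty\chi(\mu r)p(r)\,dr$. Here $\chi$ is smooth on $[0,\infty)$ with bounded
derivatives, and $p$ is bounded and has an expansion at infinity in the functions
$r^{-i}\log^br$, $i\ge4$, $b\in\{0,1\}$. Subtract from $p$, on $r>1$, the terms with
$i\le7$. What remains has a finite sixth moment, so by Taylor's formula it contributes a
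polynomial in $\mu$ plus $O(\mu^6)$. A subtracted term contributes a multiple of
\[
\mu^{i-1}\int_\mu^\infty\chi(s)s^{-i}(\log s-\log\mu)^b\,ds,
\]
which has the required form by Taylor expansion of $\chi$ on $(0,1)$.

Now write $\phi=P+R$ and $\psi=P'+R'$, where $P,P'$ are the Taylor polynomials of degree
two at $0$. Then
\[
B_\mu(\phi,\psi)=B_\mu(P,\psi)+B_\mu(\phi,P')-B_\mu(P,P')+B_\mu(R,R').
\]
The first two terms have just been treated, and the third is a polynomial in $\mu$.
In the last one, $|R|+|R'|\le C\min(|x|^3,|x|^2)\le C|x|^{11/4}$, so the $L^1(\nu)$-norms
of $R(\mu\,\cdot)$ and $R'(\mu\,\cdot)$ are $O(\mu^{11/4})$. The operator $G-L^{-1}$ has
eigenvalues $O(l^{-4})$. It therefore maps $H^{-2}$ to $H^2$, and $L^1$ to $L^\infty$.
So we may replace $G$ by $L^{-1}$ at the cost of $O(\mu^{11/2})$. As $L$ is a multiple
of the conformal Laplacian, we are left with a constant times
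\[
\mu^5\iint\frac{R(x)}{(\mu^2+|x|^2)^{5/2}}\,\frac1{|x-x'|}\,
\frac{R'(x')}{(\mu^2+|x'|^2)^{5/2}}\,dx\,dx' .
\]
We have $R|x|^{-5}\in L^{6/5}(\R^3)$, and by scaling its distance in this space from
$R\,(\mu^2+|x|^2)^{-5/2}$ is $O(\mu^{1/2})$. The same holds for $R'$. By the
Hardy--Littlewood--Sobolev inequality the double integral is a constant plus
$O(\mu^{1/2})$.
\end{proof}

\begin{lemma}\label{l:approx}
Let $k\in C^\infty(S^3)$ and $n\in\mathbb N$. There are polynomials $\bar U,\bar Q$ in
$y,\mu,\log\mu$ such that on $\Omega$
\[
|U-\bar U|+|Q-\bar Q|+|D(U-\bar U)|+|D(Q-\bar Q)|\le C(\mu^{11/2}+|y|^n).
\]
\end{lemma}
\begin{proof}
Let $F$ be $U$ or $Q$. All $y$-derivatives of $F$ and $\mu\partial_\mu F$ are bounded,
because those of $k_\xi$ and $\mu\partial_\mu k_\xi$ are bounded in $L^2$. So we may
replace $F$ by its Taylor polynomial $\sum_{|\kappa|\le n}F_\kappa(\mu)y^\kappa$. The
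vector fields $\partial_j$ and $x\cdot\nabla$ are smooth on $S^3$. Hence
$\mu F_\kappa'(\mu)$ is a finite sum of expressions as in Lemma~\ref{l:log}, and equals
a polynomial $q_\kappa(\mu,\log\mu)$ plus $O(\mu^{11/2})$. Consequently $F_\kappa$ differs
by $O(\mu^{11/2})$ from a suitable primitive of $q_\kappa/\mu$. This primitive is again a
polynomial in $\mu$ and $\log\mu$, and we substitute it for $F_\kappa$.
\end{proof}

\section{A lemma of Sard type}\label{s:sard}
By \emph{definable} we mean definable, with parameters, in the real field with the
restricted analytic functions and the exponential function. This structure is
o-minimal \cite{DMM}. Globally subanalytic functions and the logarithm are definable.
We use curve selection, the monotonicity theorem, $C^1$ cell decomposition and uniform
finiteness, for which we refer to \cite[Chapters 3, 6, 7]{vdD}.

\begin{lemma}\label{l:sard}
Let $\bar U,\bar Q:\Omega\to\R$ be definable and of class $C^1$, and let
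\[
\Sigma:=\{(\sigma,\xi)\in\R\times\Omega:\ \bar Q(\xi)>0,\
|D\bar U+\sigma D\bar Q|(\xi)\le\mu^{1/4}\bar Q(\xi)\}.
\]
Call $(\gamma,\sigma)\in\R^2$ a \emph{limit pair} if there are
$(\sigma_i,\xi_i)\in\Sigma$ with $\mu_i\to0$, $\bar Q(\xi_i)\to0$,
$\bar U(\xi_i)\to\gamma$ and $\sigma_i\to\sigma$. Then there are only finitely many
limit pairs.
\end{lemma}
\begin{proof}
Measure paths in $\Omega$ by $d\ell=\mu^{1/4}(|dy|+|d\mu|/\mu)$. At a point of $\Sigma$,
\begin{align}\label{form}
|d\bar U+\sigma\,d\bar Q|\le\bar Q\,d\ell .
\end{align}
A path in $\{\mu\le\eps\}$ whose coordinates have at most $n'$ intervals of monotonicity
has length at most $Cn'\eps^{1/4}$.

Let $(\gamma,\sigma)$ be a limit pair. By curve selection it is approached along a
definable curve in $\Sigma$. After shortening, the curve is $C^1$, has monotone
coordinates, and can be parametrized by $s=\bar Q\in(0,s_0)$. Call it
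$(\sigma(s),\xi(s))$. Its length over $(0,s)$ tends to $0$ with $s$, and
$\sigma(s)\to\sigma$. Integrating \eqref{form} gives
\begin{align}\label{curve}
\bar U(\xi(s))=\gamma-\sigma s+o(s)\quad\text{as } s\to0 .
\end{align}

Next consider the definable family of sets
\[
\Sigma_{s,\eps}:=\{\xi\in\Omega:\ \bar Q(\xi)=s,\ \mu\le\eps,\
(\sigma,\xi)\in\Sigma\text{ for some }\sigma\}.
\]
A $C^1$ cell decomposition of the total space splits each $\Sigma_{s,\eps}$ into at most
$n$ cells, with $n$ independent of $(s,\eps)$. Each cell is a point or the image of an
open cube under a $C^1$ map that depends definably on $(s,\eps)$. The images of segments
form a definable family of paths. By uniform finiteness the number of intervals of
monotonicity of their coordinates is bounded. Along these paths $d\bar Q=0$, so by
\eqref{form}
\begin{align}\label{osc}
|\bar U(\xi)-\bar U(\xi')|\le C_0\,\eps^{1/4}s
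\quad\text{if $\xi,\xi'$ lie in the same cell of $\Sigma_{s,\eps}$,}
\end{align}
with $C_0$ independent of $(s,\eps)$.

Suppose there are $n+1$ distinct limit pairs, with curves $\xi^0(s),\dots,\xi^n(s)$.
By \eqref{curve} there is $c>0$ such that
$|\bar U(\xi^a(s))-\bar U(\xi^b(s))|\ge cs$ for $a\ne b$ and small $s$. Fix $\eps$ with
$C_0\eps^{1/4}<c$. For small $s$ all $n+1$ points lie in $\Sigma_{s,\eps}$, so two of
them lie in the same cell. This contradicts \eqref{osc}.
\end{proof}

\section{A priori estimates}\label{s:apriori}
\begin{proof}[Proof of Theorem~\ref{t:main}]
Let $t\in T_\theta(k)$ and take $\xi_i,\sigma_i$ from Proposition~\ref{p:key}. Then
\[
\mu_i\to0,\quad Q(\xi_i)\to0,\quad U(\xi_i)\to\gamma:=k(\theta),\quad
\sigma_i\to\sigma:=\frac{3t}{1+tk(\theta)} .
\]
The pair $(\gamma,\sigma)$ determines $t=\sigma/(3-\gamma\sigma)$.

\emph{Case} (a). We use the following theorem of Comte, Lion and Rolin \cite{CLR}; see
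also \cite[Theorem 1.3]{CM}. If $F(\xi,x)$ is globally subanalytic and $F(\xi,\cdot)$
is integrable for each $\xi$, then $\int F(\xi,x)\,dx$ is a sum of products of globally
subanalytic functions and their logarithms, and hence is definable. The function
$k_\xi(x)$, the density of $\nu$ and the kernel \eqref{A2} of $G$ are globally
subanalytic. So $U$ and $Q$ are definable. By \eqref{key1} and \eqref{key2},
$(\gamma,\sigma)$ is a limit pair for $(U,Q)$. The closed unit balls of two
stereographic charts cover $S^3$, so Lemma~\ref{l:sard} shows that $T(k)$ is finite.

\emph{Case} (b) \emph{and the last assertion.} Let $k$ be smooth and of finite type at
$\theta$, and centre the coordinates at $\theta$. By \eqref{key2},
$\nabla_\xi U(\xi_i)=O(\mu_i^3)$, so Lemma~\ref{l:U} gives
\begin{align}\label{loc}
|\nabla k(y_i)|+|\Delta k(y_i)|\le C\mu_i .
\end{align}
Thus $\theta\in\mathcal A$, and $|y_i|^m\le C\mu_i$ by \eqref{ft}. Take $\bar U,\bar Q$
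from Lemma~\ref{l:approx} with $n=6m$; they do not depend on $t$ or on the sequence. At
$\xi_i$ the errors in that lemma are $O(\mu_i^{11/2})$, which is
$O(\mu_i^{1/2}Q(\xi_i))$ by \eqref{key2}. Hence $\bar Q(\xi_i)/Q(\xi_i)\to1$ and, by
\eqref{key1},
\[
|D\bar U+\sigma_iD\bar Q|\le C\mu^{1/2}\bar Q\quad\text{at }\xi_i .
\]
So $(\gamma,\sigma)$ is a limit pair for $(\bar U,\bar Q)$, and $T_\theta(k)$ is finite.
In case (b) the compact set $\mathcal A$ is discrete, so $T(k)$ is finite.

By the definition of $T(k)$ the solutions with $t\in I\setminus\{0\}$ are bounded above.
The maximum principle gives $\max\varphi^4\ge1/\max(1+tk)$. Harnack's inequality and
Schauder estimates complete the proof.
\end{proof}

\begin{remark}\label{r:S}\upshape
Proposition~\ref{p:key} also contains the explicit values of \cite{S1}. Let $k\in C^5$
have invertible Hessian $M$ at $\theta=0\in\mathcal A$. Put
$I_M=\int_{\partial B_1}(x\cdot Mx)^2$ and, evaluating everything at $0$,
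\[
a_0=\tfrac{\pi^2}{12}A,\qquad
a_1=\Delta^2k+\nabla\Delta k\cdot M^{-1}\nabla\Delta k,\qquad
a_2=ka_1-\tfrac{15}{8\pi}I_M .
\]
Along a blow-up sequence, \eqref{key2} and Lemma~\ref{l:U} give
$y=-\frac12\mu^2M^{-1}\nabla\Delta k(0)+O(\mu^3)$, and then
$\mu\partial_\mu U=\mu^3A(0)-\frac12a_1\mu^4+o(\mu^4)$. With $h=\frac12x\cdot Mx$ we have
$\mu^{-2}(k_\xi-k(y))\to h$ and $\mu^{-1}\partial_\mu k_\xi\to2h$ in $L^{6/5}$. By
\eqref{A1} and \eqref{A3}, $\mu^{-3}\partial_\mu Q\to4\int hGh\dn=\frac5{16\pi}I_M$.
So \eqref{key1} forces $a_0=0$ and $a_1=\frac{5\sigma}{8\pi}I_M$, that is,
$a_1+ta_2=0$. As $I_M>0$, this also implies $a_2\neq0$.
\end{remark}

\section{Blow-up for all parameters}\label{s:sharp}
\begin{lemma}\label{l:one}
Let $k\in C^\infty(S^3)$ and $|y_0|<1$. Suppose that $\nabla k(y_0)=0$,
$\Delta k(y_0)=0$, the Hessian $M$ at $y_0$ is invertible, and $A_0:=A(y_0)\ne0$. Let
$\chi\in C_c^\infty(\R^3)$ equal $\frac16|x-y_0|^2$ near $y_0$, and let $\Lambda>0$.
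If $\delta>0$ is small enough,
\[
\|\tilde k-(k-\delta A_0\chi)\|_{C^5}\le\delta^2\quad\text{and}\quad
0<|t|\le\Lambda\min(1+t\tilde k),
\]
then \eqref{eq} for $\tilde k$ has a solution with
$\frac12\le(1+tU(\xi))^{1/4}\varphi_\xi\le2$ for some $\xi$ in
\[
Z:=\{|y-y_0|\le\delta^{3/2},\ \delta/2\le\mu\le2\delta\}.
\]
\end{lemma}
\begin{proof}
Let $U,f,\tau$ be formed with $\tilde k$, so that $0<|\tau|\le\Lambda$. On $Z$ we have
$\|f\|_{H^{-1}}\le C|\tau|\delta^2$ by \eqref{b3}. By \eqref{red1}, \eqref{b1} and
Lemma~\ref{l:U},
\[
\frac{3\vec\alpha(f)}{\tau\mu}=\nabla_\xi U+O(\delta^3)
=\Big(M(y-y_0)+O(\delta^2),\ A_0\mu(\mu-\delta)+O(\delta^{5/2})\Big).
\]
For small $\delta$ this map has degree $\pm1$ on $Z$. Lemma~\ref{l:red} gives a solution
at each of its zeros.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:sharp}]
Centre the coordinates at $\theta$. Since \eqref{ft} fails, there is a sequence of points
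$0\ne y\to0$ along which $|\nabla k(y)|+|\Delta k(y)|$ tends to $0$ faster than every
power of $|y|$. We modify $k$ in steps. At step $j$ we choose a point $y_j$ far out in
this sequence, such that $B_j=B_{|y_j|/2}(y_j)$ is disjoint from the earlier balls, and
make four changes supported in $B_j$.

First we subtract $\nabla k(y_j)\cdot(x-y_j)+\frac16\Delta k(y_j)|x-y_j|^2$, cut off at
the scale $|y_j|$. The $C^q$-norm of this function is at most
$C_q|y_j|^{-q}(|\nabla k(y_j)|+|\Delta k(y_j)|)$. Second, we add a small harmonic
quadratic form in $x-y_j$, cut off in the same way, to make the Hessian at $y_j$
invertible. Third, we add a small nonnegative function supported in
$B_j\setminus\{y_j\}$ to achieve $A(y_j)\ne0$. Fourth, we subtract
$\delta_jA(y_j)\chi$, where $\delta_j\le|y_j|$ is admissible in Lemma~\ref{l:one} with
$y_0=y_j$ and $\Lambda=j$.

The total change at step $j$ can be made arbitrarily small in any prescribed $C^q$-norm.
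We may thus arrange that the changes converge in $C^\infty$, that the limit $\tilde k$
lies in the given neighbourhood, and that the changes after step $j$ have total
$C^5$-norm at most $\delta_j^2$. Each change vanishes near $0$, so the Taylor series at
$0$ is unchanged. For $t\in J(\tilde k)\setminus\{0\}$ Lemma~\ref{l:one} applies for all
large $j$, and the resulting solutions blow up at $0$. A diagonal sequence shows that
$0\in T_\theta(\tilde k)$ as well.
\end{proof}

\section{A Morse function with unbounded solutions}\label{s:morse}
In this section $K=1+k$, $r=|x|$, and all functions are even in $x$. A function is
\emph{flat} if it vanishes to infinite order at $0$. Put
\[
b(\phi,\psi):=\tfrac16(\phi\Delta\psi+\psi\Delta\phi)-\tfrac12\nabla\phi\cdot\nabla\psi,
\qquad \cL\phi:=b(r^2,\phi)=\tfrac16r^5\Delta(r^{-3}\phi).
\]
Let $\iota(x)=x/r^2$ and $\phi^*:=r^2\,\phi\circ\iota$. Then
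$b(\phi^*,\psi^*)=b(\phi,\psi)\circ\iota$, and so
$(\cL\phi)\circ\iota=\frac16\Delta\phi^*$. We call $\phi$ a \emph{density} when its
regularity at $\infty$ is understood as that of $\phi^*$ at $0$. For $\lambda>0$ and a
density $\Psi$, direct differentiation shows that
\begin{align}\label{ansatz}
\varphi=\lambda^{1/4}\Big(\frac{1+r^2}{r^2+\lambda\Psi}\Big)^{1/2}
\text{ solves } L\varphi=K\varphi^5
\iff \cL\Psi+\frac\lambda2b(\Psi,\Psi)=K .
\end{align}
For a formal series $\Psi=\sum\lambda^j\Psi_j$ the last equation becomes
\[
\cE_j(\Psi,K):=\cL\Psi_j+\frac12\sum_{i+i'=j-1}b(\Psi_i,\Psi_{i'})-\delta_{j0}K=0,
\qquad j\ge0 .
\]
We shall solve more and more of these equations by small changes of $K$. At each step we
also force a sign change in the reduced equation.

\begin{lemma}\label{l:formal}
Let $h$ be a nondegenerate harmonic quadratic form. There are even formal power series
$\hat K(x)=1+h+\dots$ and $\hat\Psi(x,\lambda)=1-h+\dots$ satisfying the last equation
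in \eqref{ansatz}.
\end{lemma}
\begin{proof}
Give $x$ weight one and $\lambda$ weight two. As $\cL1=1$ and $\cL h=-h$, the equation
holds up to weight two. Suppose it holds below the even weight $2q\ge4$. Write the part
of $\hat\Psi$ of weight $2q$ as $\sum_{j=0}^q\lambda^jp_j$, with $p_j$ homogeneous of
degree $2q-2j$. For $1\le j\le q$ the equation prescribes
$\cL p_j+\frac16\Delta p_{j-1}$ in terms of parts of lower weight. Since $\Delta$ is
surjective on polynomials, we can take $p_q=0$ and solve for $p_{q-1},\dots,p_0$ in turn.
The equation for $j=0$ then defines the part of $\hat K$ of degree $2q$.
\end{proof}

By Borel's lemma we fix smooth densities $\Psi^0_j$ whose Taylor series at $0$ are the
coefficients of $\lambda^j$ in $\hat\Psi$. If $K$ is smooth with Taylor series $\hat K$,
then every $\cE_j(\Psi^0,K)$ is flat.

For $s>2$, $s\notin\mathbb Z$, let $\cG_s$ and $\cD_s$ be the Banach spaces with norms
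\[
\|g\|^4=\int|g\circ\iota|^4(1+r)^{4s-3}dx,\qquad
\|\phi\|^4=\sum_{|\kappa|\le2}\int|\partial^\kappa\phi^*|^4(1+r)^{4(s-2+|\kappa|)-3}dx .
\]
Their elements vanish like $r^s$ at the origin, in an averaged sense. Since
$W^{2,4}\subset C^1$ locally, $b$ maps $\cD_s\times\cD_{s'}$ boundedly to
$\cG_{s+s'-2}$. Likewise $b(\Psi,\cdot):\cD_s\to\cG_{s-2}$ for $s>4$, with norm at most
$C(\|\Psi\|_{C^2(B_1)}+\|\Psi^*\|_{W^{2,4}(B_1)})$. For a harmonic polynomial $Y$,
homogeneous of degree $l$, put
\[
M_d^Y(g):=\int g\,Y\,r^{-6-2l-2d}\,dx .
\]
McOwen's theorem \cite{Mc} on the Laplacian in weighted Sobolev spaces, applied to
$\phi^*$, says that $\cL:\cD_s\to\cG_s$ is injective and that its range consists of all
$g$ with $M_0^Y(g)=0$ whenever $l<s-3$.

\begin{lemma}\label{l:lin}
Let $s=2n+\frac52$. There is a finite dimensional space
$X\subset C_c^\infty(\R^3\setminus\{0\})$ such that the operator
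\begin{gather*}
\cT:\prod_{j=0}^n\cD_{s-2j}\times X\to\prod_{j=0}^n\cG_{s-2j},\\
\cT(\phi,\chi):=\big(\cL\phi_0-\chi,\ \cL\phi_1+\tfrac16\Delta\phi_0,\ \dots,\
\cL\phi_n+\tfrac16\Delta\phi_{n-1}\big)
\end{gather*}
has a bounded right inverse, and its kernel contains an element
$(\phi^\sharp,\chi^\sharp)$ with $\int\chi^\sharp(ax)\,\omega_4\dn=(-1)^a$ for $a=1,2$.
\end{lemma}
\begin{proof}
We solve $\cT(\phi,\chi)=g$ for $\phi_0,\phi_1,\dots$ in turn. At level $j\ge1$ the
solvability conditions are $M_0^Y(g_j-\frac16\Delta\phi_{j-1})=0$ for even $l<s-2j-3$;
at level $0$ they are $M_0^Y(g_0+\chi)=0$ for even $l<s-3$. Integration by parts gives
\begin{align*}
M_d^Y(\Delta\phi_i)&=(6+2l+2d)(5+2d)\,M^Y_{d+1}(\phi_i),\\
M_d^Y(\cL\phi_i)&=\tfrac13d\,(1+2l+2d)\,M_d^Y(\phi_i).
\end{align*}
We use the first identity with $i+d=j-1$, and the second with $i+d=j$ and $d\ge1$. Because
$l+2j<s-3$, the integrals converge and there are no boundary terms. Applying the
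identities alternately, we find that the condition at level $j$ prescribes
$M_j^Y(\chi)$ as a linear combination of the numbers $M^Y_{j-i}(g_i)$, $i\le j$. These
are bounded functionals of $g$.

Let $Y$ run through a basis. The finitely many weights $Yr^{-6-2l-2j}$ and the two
functions $(r^2-a^2)(r^2+a^2)^{-4}$, $a=1,2$, are linearly independent. The latter
represent $\chi\mapsto\int\chi(ax)\omega_4\dn$ up to positive factors. So all these
functionals of $\chi$ can be prescribed independently in a suitable space $X$.
\end{proof}

We say that $K\in C^\infty(S^3)$ has \emph{property} $(P_n)$ if its Taylor series at $0$
is $\hat K$ and there are densities $\Psi_0,\dots,\Psi_{n-1}$, smooth on
$S^3\setminus\{0\}$, such that for $j<n$ and all $\kappa$
\[
\cE_j(\Psi,K)=0,\qquad
\partial^\kappa(\Psi_j-\Psi_j^0)=O(r^{2n+\frac12-2j-|\kappa|})\quad\text{as } r\to0 .
\]
Every smooth $K$ with Taylor series $\hat K$ has $(P_1)$. Indeed,
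$\cL:\cD_{5/2}\to\cG_{5/2}$ is invertible, and the pointwise bounds follow from interior
estimates on dyadic annuli.

For small $\mu$ let $\beta_K(\mu)$ be the last component of
$\vec\alpha(K(\mu\,\cdot)-1)$. By the uniqueness in Lemma~\ref{l:red}, $w$ is even, so
the other three components vanish. Each small zero $\mu$ of $\beta_K$ therefore yields a
solution of $L\varphi=K\varphi^5$ with $\varphi(0)\ge\frac12\mu^{-1/2}$.

\begin{lemma}\label{l:beta}
If $K$ has $(P_n)$, then for small $\lambda$ there is $\mu=(1+o(1))\sqrt\lambda$ with
$\beta_K(\mu)=O(\mu^{2n+1/2})$.
\end{lemma}
\begin{proof}
The $C^2$ density $\Psi=\sum_{j<n}\lambda^j\Psi_j+\lambda^n\Psi_n^0$ satisfies
\eqref{ansatz} with $K+e$ in place of $K$, where
$|e|\le C\lambda^n\min(1,r^{1/2})+C\lambda^{n+1}$. Since
$|\Psi-1|\le C(r^2+\lambda)$, the corresponding $\varphi$ satisfies, uniformly on $S^3$,
\[
\varphi_{(0,a\sqrt\lambda)}=(1+O(\lambda))\Big(\frac{a(1+r^2)}{1+a^2r^2}\Big)^{1/2}.
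\]
The integral of the last factor against $\omega_4$ has the sign of $1-a$. Hence there is
$\mu=(1+o(1))\sqrt\lambda$ with $\varphi_{(0,\mu)}\perp E_1$. This function tends to $1$
uniformly and, by its equation, in $H^2$. So $\vec\alpha((K+e)(\mu\,\cdot)-1)=0$. The
claim follows because $\vec\alpha$ is Lipschitz and
$\|e(\mu\,\cdot)\|_2=O(\mu^{2n+1/2})$.
\end{proof}

\begin{lemma}\label{l:step}
If $K$ has $(P_n)$, then for all small $\rho>0$ there is $K'$ with property $(P_{n+1})$
such that $\|K'-K\|_{C^{2n}}=O(\rho^{1/4})$ and $\beta_{K'}$ takes both signs in
$(\rho/2,3\rho)$.
\end{lemma}
\begin{proof}
Let $\eta$ be a radial cut-off function, equal to $0$ for $r\le1$ and to $1$ for $r\ge2$.
Put
\[
\tilde\Psi_j=\Psi_j^0+\eta(x/\rho)(\Psi_j-\Psi_j^0)\quad(j<n),\qquad
\tilde\Psi_n=\Psi_n^0 .
\]
These densities are smooth, and bounded in $C^2$ independently of $\rho$. Let
$e_j=\cE_j(\tilde\Psi,K)$ for $j\le n$. For $r\le\rho$ this is a fixed flat function.
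For $\rho\le r\le2\rho$ it is $O(\rho^{2n+1/2-2j})$. For $r\ge2\rho$ it vanishes if
$j<n$ and is $O(\min(1,r^{1/2}))$ if $j=n$.

Rescale by setting $\Psi_j^\rho=\rho^{2j}\tilde\Psi_j(\rho\,\cdot)$ and
$K^\rho=K(\rho\,\cdot)$, and let $s=2n+\frac52$. Then
$\cE_j(\Psi^\rho,K^\rho)=\rho^{2j}e_j(\rho\,\cdot)$. Since $r^{1/2}\in L^4(\nu)$, its
norm in $\cG_{s-2j}$ is $O(\rho^{2n+1/2})$. Moreover, $q_j:=\Psi_j^\rho-\delta_{j0}$
tends to $0$ in $C^2(B_1)$, and $q_j^*$ tends to $0$ in $W^{2,4}(B_1)$. For $j\ge1$
this is due to the factor $\rho^{2j}$. For $j=0$ we use that $\tilde\Psi_0-1$ vanishes to
second order at $0$, which gives
$|\partial^\kappa q_0^*|\le C\rho^{2-|\kappa|}(1+r/\rho)^{-|\kappa|}$ for $|\kappa|\le2$.
As $b(1,\cdot)=\frac16\Delta$, we obtain in the spaces of Lemma~\ref{l:lin}
\[
\big(\cE_j(\Psi^\rho+\phi,K^\rho+\chi)\big)_{j\le n}
=O(\rho^{2n+1/2})+(\cT+o(1))(\phi,\chi)+\mathcal B(\phi,\phi),
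\]
where $o(1)$ refers to the operator norm and $\mathcal B$ is a fixed bounded bilinear
map. Let $\eps=\rho^{2n+1/4}$. The contraction principle, applied with the right inverse
of $\cT$, gives a zero of the form
\[
(\phi,\chi)=\eps\big((\phi^\sharp,\chi^\sharp)+o(1)\big).
\]

Put $K'=K+\chi(\cdot/\rho)$ and $\Psi_j'=\tilde\Psi_j+\rho^{-2j}\phi_j(\cdot/\rho)$ for
$j\le n$. Since $X$ is finite dimensional, $\|K'-K\|_{C^{2n}}=O(\rho^{1/4})$. We have
$\cE_j(\Psi',K')=0$ and $\phi_j\in\cD_{s-2j}$. Elliptic estimates, applied successively
for $j=0,\dots,n$, show that $\phi_j$ is smooth away from $0$ and that
$\partial^\kappa\phi_j=O(r^{s-2j-|\kappa|})$. Thus $K'$ has $(P_{n+1})$.

Finally, for $a=1,2$ Lemma~\ref{l:beta} provides $\mu_a=(a+o(1))\rho$ with
$\beta_K(\mu_a)=o(\eps)$. The map $\vec\alpha$ is $C^1$, and by \eqref{red1} its
derivative at $0$ is $f\mapsto\int f\omega\dn$. Hence
\[
\beta_{K'}(\mu_a)=\int\chi(\mu_ax/\rho)\,\omega_4\dn+o(\eps)
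=\eps\big((-1)^a+o(1)\big).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:morse}]
Choose a positive even Morse function $K_1\in C^\infty(S^3)$ with Taylor series $\hat K$
at $0$. To find one, prescribe it near the two fixed points $0$ and $\infty$ of
$x\mapsto-x$, with nondegenerate critical points there, and perturb it generically
elsewhere. It has $(P_1)$. Lemma~\ref{l:step} produces $K_2,K_3,\dots$, and the scale
$\rho_n$ used to pass from $K_n$ to $K_{n+1}$ may be as small as we like. We choose
$\rho_n\to0$ so fast that $K_n$ converges in $C^\infty$ to a function $K$, that $K$ is
still a positive Morse function, and that each sign change obtained survives all later
steps. Then $\beta_K$ has a zero in $(\rho_n/2,3\rho_n)$ for every $n$. The corresponding
solutions are unbounded.
\end{proof}

\appendix
\section{Formulas and integrals}
Let $\ell=\log(1+|x|^2)$ and let $h$ be a harmonic quadratic form. From
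$\Delta_{S^3}\omega_j=-3\omega_j$ and $\ell=\log2-\log(1-\omega_4)$ we get
$\Delta_{S^3}\ell=2-(1-\omega_4)^{-1}$. Differentiation then gives, for $1\le j\le3$,
\begin{gather*}
(L-5)(\omega_j\ell)=4x_j-\tfrac{16}3\omega_j,\qquad
(L-5)(\omega_4\ell)=\tfrac23|x|^2-\tfrac{10}3-\tfrac{16}3\omega_4,\\
(L-5)\frac{h}{1+|x|^2}=2h .
\end{gather*}
These identities hold weakly on $S^3$, because the functions differentiated lie in $H^1$
and a point has zero capacity. Hence, modulo $E_0\oplus E_1$,
\begin{align}\label{A1}
Gx_j=\tfrac14\omega_j\ell,\qquad G|x|^2=\tfrac32\omega_4\ell,\qquad
Gh=\frac{h}{2(1+|x|^2)} .
\end{align}
The last identity is exact, since its right-hand side is orthogonal to $E_0\oplus E_1$.

Let $d$ be the geodesic distance from a fixed point. For radial functions,
$(\Delta_{S^3}+3)(u/\sin d)=(u''+4u)/\sin d$. Taking $u=(\pi-d)\cos2d$, for which
$u''+4u=4\sin2d$, shows that the kernel of $G$ with respect to $\nu$ is
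\begin{align}\label{A2}
\frac38\,\frac{(\pi-d)\cos2d}{\sin d}+c_0+c_1\cos d
\end{align}
with constants $c_0,c_1$. Finally, the substitution $s=\tan\vartheta$ gives
\begin{align}\label{A3}
\int_0^\infty\frac{s^6\,ds}{(1+s^2)^4}=\frac{5\pi}{32},\qquad
\int_0^\infty\Big(\frac{s^6(s^2-1)}{(1+s^2)^4}-1\Big)ds=-\frac{5\pi}4 .
\end{align}

\end{document}
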